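# Water-Filling Solutions for Interactive Key Agreement over the MIMO Gaussian Wiretap Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study secret-key agreement over a multiple-input multiple-output (MIMO) Gaussian wiretap channel. The transmitter sends a Gaussian probing signal, and the legitimate terminals may talk in public, for any number of rounds, subject to a limit on the total rate. We find the key capacity in closed form for all channel matrices, input covariances and discussion rates. It is a water-filling expression, a single message from the receiver attains it, and a strong converse holds. We then determine the capacity under an average power constraint, where the covariance may adapt to the discussion. The converse rests on a new entropy power inequality that remains valid after any number of rounds.

## I. Introduction

A radio signal can be overheard, and a basic question is how many secret bits its intended receiver can nevertheless obtain. Wyner [1] posed this question for the wiretap channel. The secrecy capacity of its MIMO Gaussian version was found in [2]–[4] as a maximum over input covariances, and Bustin et al. [5] evaluated the maximum under a matrix constraint. Under an average power constraint, Fakoorian and Swindlehurst [6] gave an explicit solution when the optimal covariance has full rank. They showed that this requires the receiver to be stronger than the eavesdropper in every direction. Other channels are usually treated numerically [7], and the capacity is zero when the eavesdropper is stronger in every direction.

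Maurer [8] and Ahlswede and Csiszár [9] showed that public discussion removes the need for a stronger receiver. With unlimited discussion, Gaussian inputs achieve the key capacity of the MIMO channel [10]. This limit uses an infinite discussion rate, so one needs the tradeoff between key rate and discussion rate. For *one-way* discussion, the tradeoff is due to Csiszár and Narayan [11]. Watanabe and Oohama [12] evaluated it for Gaussian observations, and Liu, Cuff and Verdú [13] gave a water-filling form.

Much less is known for *interactive* discussion. Even without an eavesdropper, the available characterizations use one auxiliary variable per round, with no bound on the number of rounds [14], [15]. For some sources, additional rounds reduce the required rate considerably [14], [16]. For a Gaussian pair, interaction is known not to improve the slope of the tradeoff at zero rate [15], [17]. To our knowledge, the capacity at positive finite rates has been open even for a scalar Gaussian pair with no eavesdropper.

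This paper settles the problem for Gaussian probing of an arbitrary MIMO wiretap channel. No ordering of the two channel matrices and no rank condition is needed. We show that interaction never improves on one message from the receiver, and we allow the covariance to adapt under an average power constraint. The results concern Gaussian probing, that is, the source-type model of [9]. They do not give the key capacity for arbitrary coded inputs at a finite discussion rate.

Section II gives the model and the known one-way result. Section III develops the entropy inequality, and Section IV uses it to characterize the capacity. Section V relates the solution to the covariance problem of [6]. Sections VI and VII contain examples and conclusions.

**Notation:** Logarithms are natural, and $\log^+x=\max(0,\log x)$. We write $(\cdot)^H$ for the conjugate transpose and $|\cdot|$ for a determinant or a cardinality. Entropy, differential entropy, mutual information and relative entropy are $H$, $h$, $I$ and $D$. The standard real normal density and distribution function are $\phi$ and $\Phi$. We set $h_0=\frac12\log 2\pi e$ and $h_2(t)=-t\log t-(1-t)\log(1-t)$.

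## II. System Model and Prior Works

The transmitter (Alice), receiver (Bob) and eavesdropper (Eve) have $n_t$, $n_r$ and $n_e$ antennas. In slot $t=1,\dots,n$, Alice sends $X_t$, and Bob and Eve observe
$$Y_t=\mathbf HX_t+N_t,\qquad Z_t=\mathbf GX_t+N_t'. \tag{1}$$
The complex matrices $\mathbf H$ and $\mathbf G$ are arbitrary and known to everyone. All noise vectors are independent and $\mathcal{CN}(\mathbf 0,\mathbf I)$. Let $r=\min(n_t,n_r)$.

Alice and Bob have independent private randomness. Before, between and after the slots they exchange messages over a noiseless, authenticated public channel. Each message is a function of the sender's randomness, the sender's observations so far, and the earlier messages. The number of messages is finite but otherwise unrestricted. The whole transcript $F$ takes values in a finite set $\mathcal F$.

In slot $t$, Alice draws a fresh vector $X_t\sim\mathcal{CN}(\mathbf 0,\mathbf Q_t)$, which she keeps as her observation. The covariance $\mathbf Q_t$ is a function of the messages sent before that slot. At the end, Alice and Bob compute keys $W_A,W_B$ in a finite set $\mathcal W$. We require
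$$\Pr\{W_A\ne W_B\}\le\epsilon,\qquad d_{\rm TV}\big(P_{W_AFZ^n},\,P_{\rm unif}\times P_{FZ^n}\big)\le\delta, \tag{2}$$
where $\epsilon,\delta>0$ are fixed and $\epsilon+\delta<1$.

The key capacity at discussion rate $R$ is the supremum of $\liminf\frac1n\log|\mathcal W|$ over sequences of protocols that satisfy (2) and $\limsup\frac1n\log|\mathcal F|\le R$. We denote it by $\mathcal C_{\rm fix}(\mathbf Q,R)$ when $\mathbf Q_t=\mathbf Q$ for all $t$. We denote it by $\mathcal C_{\rm avg}(P,R)$ under the average power constraint
$$\frac1n\sum_{t=1}^n\mathrm{Tr}(\mathbf Q_t)\le P\quad\text{for every transcript.} \tag{3}$$

For a given $\mathbf Q\succeq\mathbf 0$, the covariance of $X$ given $Z$ is
$$\boldsymbol\Sigma=\mathbf Q^{\frac12}\big(\mathbf I+\mathbf Q^{\frac12}\mathbf G^H\mathbf G\mathbf Q^{\frac12}\big)^{-1}\mathbf Q^{\frac12}.$$
Let $\gamma_1\ge\dots\ge\gamma_r\ge0$ be the $r$ largest eigenvalues of $\mathbf H\boldsymbol\Sigma\mathbf H^H$, and put
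$$\rho_i=\sqrt{\gamma_i/(1+\gamma_i)}. \tag{4}$$
These are the canonical correlations of $X$ and $Y$ given $Z$.

We use the following known coding theorem [11]–[13].

**Proposition 1.** Fix $\mathbf Q$. Let $V$ be a linear function of $Y$ plus independent Gaussian noise, with $I(V;Y)<\infty$. One message from Bob, at any rate above $I(V;Y|X)$, yields any key rate below $I(V;X)-I(V;Z)$. Both quantities in (2) tend to zero.

## III. An Entropy Power Inequality for Interactive Discussion

For $0\le\rho<1$, let $\psi_\rho(a,b)$ be the density of two real standard normal variables with correlation $\rho$. Let $\psi$ be a finite product of such densities. A probability density $p$ is a *tilt* of $\psi$ if
$$p(a,b)=\alpha(a)\,\beta(b)\,\psi(a,b)/\pi$$
for measurable functions $\alpha,\beta$ with values in $[0,1]$ and a constant $\pi>0$. Conditioning on a transcript produces a tilt, whatever the number of rounds. A tilt is bounded by a multiple of $\psi$, so all moments and entropies below are finite.

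**Lemma 1.** Let $0<\rho<1$ and $\kappa=\rho/(1-\rho^2)$. If the density of $(A,B)$ is a tilt of $\psi_\rho$, then for every $0<t<1$,
$$(1-t)\,I(A;B)\ \ge\ t\big[h(A|B)+h(B|A)-2h_0+\log\kappa\big]+\tfrac12h_2(t). \tag{5}$$

*Proof.* See Appendix A. ∎

**Remark 1.** Write $\mathsf N=e^{2(h-h_0)}$ for entropy power. After optimizing over $t$, (5) reads
$$e^{2I(A;B)}\ge1+\kappa^2\,\mathsf N(A)\,\mathsf N(B|A).$$
If $\beta\equiv1$, this is Shannon's entropy power inequality with one Gaussian summand. For general $\beta$, the channel from $A$ to $B$ is an exponential family and is not additive. Averaging (5) over a discussion with one message in each direction gives an inequality of the form of Courtade's strong entropy power inequality [18]. Lemma 1 holds for each tilt separately, which is what an unrestricted number of rounds requires.

For a tilt $p$ of $\psi$, define
$$J(p)=E_p\log\frac{p(B|A)}{\psi(B|A)}+E_p\log\frac{p(A|B)}{\psi(A|B)}\ \ge 0.$$
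Expanding the logarithms gives
$$D(p\|\psi)-J(p)=E_p\log\frac{\psi(A,B)}{\psi(A)\psi(B)}-I(A;B). \tag{6}$$
For $\lambda>0$, let $\theta=\lambda/(1+\lambda)$ and
$$c_\lambda(\rho)=\frac12\log^+\frac{1-\theta}{1-\rho^2}-\frac\lambda2\log^+\frac{\rho^2}{\theta}.$$

**Lemma 2.** Fix $\lambda>0$. For each $\rho$ there is a quadratic polynomial $q_\rho(a,b)$, with $q_0=0$, that has zero mean and standard deviation at most $2(1+\lambda)$ under $\psi_\rho$, such that every tilt $p$ of $\psi=\prod_{i=1}^m\psi_{\rho_i}$ satisfies
$$D(p\|\psi)\le(1+\lambda)J(p)+\sum_{i=1}^m\big[c_\lambda(\rho_i)+E_p\,q_{\rho_i}(A_i,B_i)\big]. \tag{7}$$

*Proof.* First let $m=1$. If $\rho=0$, then (6) gives $D-J\le0$, and (7) follows. For $\rho>0$, define
$$\iota(a,b)=\log\frac{\psi_\rho(a,b)}{\phi(a)\phi(b)},\qquad w(a,b)=\frac{(b-\rho a)^2+(a-\rho b)^2}{2(1-\rho^2)}-1 .$$
Under $\psi_\rho$, the function $\iota$ has mean $-\frac12\log(1-\rho^2)$ and variance $\rho^2$. The function $w$ has mean zero and standard deviation at most $\sqrt2$. From the definition of $J$,
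$$J(p)=2h_0+\log(1-\rho^2)+E_pw-h(A|B)-h(B|A).$$
Apply (5) with $t=\min(\theta,\rho^2)$, and set $\lambda'=t/(1-t)\le\lambda$. This gives
$$I(A;B)\ge\frac{\lambda'}2\log\frac{\rho^2}{t}-\frac12\log(1-t)+\lambda'\big(E_pw-J(p)\big).$$
Substituting into (6), we obtain
$$D-J\le\lambda'J+c_\lambda(\rho)+E_pq_\rho,\qquad q_\rho=\iota+\tfrac12\log(1-\rho^2)-\lambda'w .$$
Since $J\ge0$ and $\lambda'\le\lambda$, this proves the case $m=1$.

For general $m$ we use the conditioning of Kaspi [19], as in [15]. Let $V_i=(A_{i+1},\dots,A_m,B_1,\dots,B_{i-1})$. The density of $(A_i,B_i)$ given $V_i$ is proportional to
$$\psi_{\rho_i}(a_i,b_i)\Big[\int\alpha(a)\prod_{j<i}\psi_{\rho_j}(a_j|b_j)\,da_j\Big]\Big[\int\beta(b)\prod_{j>i}\psi_{\rho_j}(b_j|a_j)\,db_j\Big].$$
The first bracket does not depend on $b_i$, and the second does not depend on $a_i$. Hence this conditional density $p_i$ is a tilt of $\psi_{\rho_i}$. By the chain rule,
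$$I(A;B)\ge\sum_iI(A_i;B_i|V_i),$$
$$h(B|A)\le\sum_ih(B_i|A_i,V_i),\qquad h(A|B)\le\sum_ih(A_i|B_i,V_i).$$
The first inequality and (6) give
$$D(p\|\psi)-J(p)\le\sum_iE\big[D(p_i\|\psi_{\rho_i})-J(p_i)\big].$$
The other two give $\sum_iE\,J(p_i)\le J(p)$. Applying the case $m=1$ to each $p_i$ yields (7). ∎

## IV. Characterization of the Key Capacity

We first put the channel in a form to which Lemma 2 applies.

**Lemma 3.** The variables in (1) with $X\sim\mathcal{CN}(\mathbf 0,\mathbf Q)$ can be generated as follows.

1. Draw $\Xi\sim\mathcal{CN}(\mathbf 0,\mathbf I)$, and let $Z$ be an invertible linear function of $\Xi$.
2. Independently, draw real vectors $A,B$ of length $2\max(n_t,n_r)$ whose coordinate pairs are independent. For each $i\le r$, two pairs have density $\psi_{\rho_i}$. All other pairs have density $\psi_0$.
3. Let $X$ be a function of $(A,\Xi)$ and $Y$ a function of $(B,\Xi)$.

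All three functions are determined by $\mathbf Q$.

*Proof.* Take a singular value decomposition $\mathbf H\boldsymbol\Sigma^{1/2}=\mathbf U\boldsymbol\Delta\mathbf V^H$, where $\boldsymbol\Delta$ is $n_r\times n_t$ with diagonal entries $\sqrt{\gamma_i}$. Combine the real coordinates into $\mathcal{CN}(\mathbf 0,\mathbf I)$ vectors $\tilde A\in\mathbb C^{n_t}$ and $\tilde B\in\mathbb C^{n_r}$, whose $i$th entries have correlation $\rho_i$. Unused coordinates are discarded. Set
$$Z=(\mathbf I+\mathbf G\mathbf Q\mathbf G^H)^{\frac12}\Xi,\qquad X=\boldsymbol\Sigma\mathbf G^HZ+\boldsymbol\Sigma^{\frac12}\mathbf V\tilde A,$$
$$Y=\mathbf H\boldsymbol\Sigma\mathbf G^HZ+\mathbf U(\mathbf I+\boldsymbol\Delta\boldsymbol\Delta^H)^{\frac12}\tilde B .$$
The pair $(X,Z)$ has the required law, because $\boldsymbol\Sigma\mathbf G^HZ$ is the conditional mean of $X$ and $\boldsymbol\Sigma$ is its conditional covariance. By (4), $\sqrt{1+\gamma_i}\,\tilde B_i-\sqrt{\gamma_i}\,\tilde A_i$ has unit variance and is independent of $\tilde A_i$. Hence $Y-\mathbf HX$ is $\mathcal{CN}(\mathbf 0,\mathbf I)$ and independent of $(X,Z)$. ∎

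With $\theta=\lambda/(1+\lambda)$ as before, define
$$L_\lambda(\mathbf Q)=2\sum_{i=1}^rc_\lambda(\rho_i)=\sum_{i=1}^r\Big[\log^+\frac{1-\theta}{1-\rho_i^2}-\lambda\log^+\frac{\rho_i^2}\theta\Big]. \tag{8}$$
The next theorem is the converse. Its proof conditions on the success of the protocol, following the change-of-measure method of Tyagi and Watanabe [20].

**Theorem 1.** Let $\eta=(1-\epsilon-\delta)/2$. For every $n$ and every $\lambda>0$, every protocol satisfying (2) obeys
$$\log|\mathcal W|\le\lambda\log|\mathcal F|+\max_{f\in\mathcal F}\sum_{t=1}^nL_\lambda\big(\mathbf Q_t(f)\big)+(1+\lambda)\sqrt{\frac{8rn}\eta}+(3+2\lambda)\log\frac1\eta. \tag{9}$$

*Proof.* **Step 1: canonical variables.** Generate each slot by Lemma 3, using the current covariance $\mathbf Q_t$. Represent the private randomness by one further independent pair with density $\psi_0$. Let $A$, $B$ and $\Xi$ now collect the variables of all slots, including this pair.

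Given $F$, the variables $Z^n$ and $\Xi$ determine each other. Hence (2) holds with $\Xi$ in place of $Z^n$. Given $\Xi$, each message of Alice is a function of $A$ and the earlier messages, and $W_A$ is a function of $(A,F)$. The same holds for Bob with $B$.

**Step 2: the success event.** Call $(k,f,\xi)$ *good* if
$$\Pr\{W_A=k\mid F=f,\Xi=\xi\}\le\frac1{\eta|\mathcal W|}.$$
For each $(f,\xi)$, fewer than $\eta|\mathcal W|$ keys are not good. A uniform independent key is therefore not good with probability at most $\eta$. By (2), the actual key is not good with probability at most $\eta+\delta$. Let $\mathcal E$ be the event that $W_A=W_B$ and $(W_A,F,\Xi)$ is good. Then
$$\Pr(\mathcal E)\ge1-\epsilon-\delta-\eta=\eta .$$

**Step 3: rectangles.** Fix $\xi$ with $\Pr(\mathcal E|\Xi=\xi)>0$. In Steps 3 and 4 all probabilities are conditional on $\Xi=\xi$.

For $u=(f,k)$, the event $\{F=f,\ W_A=W_B=k\}$ has the form $\{A\in\mathcal A_u,\ B\in\mathcal B_u\}$. Indeed, each condition defining it concerns only Alice's variables or only Bob's, once the earlier messages are fixed to their values in $f$. On this event the density of $(A,B)$ is the product density $\psi_f$ whose correlations come from $\mathbf Q_1(f),\dots,\mathbf Q_n(f)$. Let $\pi_u$ be the probability of the event. If $\pi_u>0$, the conditional density is the tilt
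$$p_u=\mathbf 1_{\mathcal A_u}\mathbf 1_{\mathcal B_u}\psi_f/\pi_u,\qquad D(p_u\|\psi_f)=\log(1/\pi_u).$$

In each slot, Alice's new coordinates are standard normal and independent of the past. Thus $A$ is a standard normal vector, as it is under every $\psi_f$. Consequently the conditional probability of the event given $A=a$ is
$$P(u|a)=\mathbf 1_{\mathcal A_u}(a)\,\psi_f(\mathcal B_u|a).$$
The same argument applies to $B$. Therefore
$$J(p_u)=E_{p_u}\Big[\log\frac1{P(u|A)}+\log\frac1{P(u|B)}\Big]. \tag{10}$$

**Step 4: averaging.** Let a tilde denote further conditioning on $\mathcal E$, and let $U=(F,W_A)$. The event $\mathcal E$ is a disjoint union of the events of Step 3, and on it
$$P(U|A)=\tilde P(U|A)\,P(\mathcal E|A).$$
Jensen's inequality gives
$$\tilde E\log\frac1{P(\mathcal E|A)}\le\log\tilde E\frac1{P(\mathcal E|A)}\le\log\frac1{P(\mathcal E)}.$$
Also $\tilde H(U|A)=\tilde H(F|A)$, since $W_A$ is a function of $(A,F)$. The same facts hold for $B$, since $W_A=W_B$ on $\mathcal E$. By (10),
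$$\tilde E\,J(p_U)\le\tilde H(F|A)+\tilde H(F|B)+2\log\frac1{P(\mathcal E)}.$$
Expand both conditional entropies by the chain rule over the messages. Alice's messages contribute nothing to the first, and Bob's contribute nothing to the second. Their sum is therefore at most $\tilde H(F)$, and
$$\tilde E\,J(p_U)\le\tilde H(F)+2\log\frac1{P(\mathcal E)}. \tag{11}$$

Goodness implies $\pi_U\le P(F)/(\eta|\mathcal W|)$ on $\mathcal E$. Since cross entropy is at least entropy,
$$\tilde E\log\frac1{\pi_U}\ge\tilde H(F)+\log(\eta|\mathcal W|). \tag{12}$$

Let $q$ be the sum of the polynomials of Lemma 2 over all coordinate pairs, with the correlations determined by $F$. Apply Lemma 2 to each $p_u$, average, and use (11), (12) and $\tilde H(F)\le\log|\mathcal F|$. We obtain
$$\log(\eta|\mathcal W|)\le\lambda\log|\mathcal F|+\max_f\sum_tL_\lambda(\mathbf Q_t(f))+2(1+\lambda)\log\frac1{P(\mathcal E)}+\tilde E\,q. \tag{13}$$

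**Step 5: the remainder.** We now remove the conditioning on $\xi$ by averaging (13) over the law of $\Xi$ given $\mathcal E$. By Jensen's inequality, as in Step 4, the average of $\log(1/\Pr(\mathcal E|\Xi))$ is at most $\log(1/\eta)$.

Given the past, the contribution of one slot to $q$ is a sum of at most $2r$ independent zero-mean terms. Each has variance at most $4(1+\lambda)^2$. Contributions of different slots are thus orthogonal, and $Eq^2\le8rn(1+\lambda)^2$. By the Cauchy–Schwarz inequality,
$$E[q\mid\mathcal E]\le\sqrt{Eq^2/\Pr(\mathcal E)}\le(1+\lambda)\sqrt{8rn/\eta}.$$
This proves (9). ∎

We can now define the water-filling solution. If $\gamma_1>0$, let $\theta\in(0,\rho_1^2]$ be the unique solution of
$$\sum_{i=1}^r\log^+\frac{\rho_i^2}\theta=R, \tag{14}$$
and set
$$K(\mathbf Q,R)=\sum_{i=1}^r\log^+\frac{1-\theta}{1-\rho_i^2}. \tag{15}$$
If $\gamma_1=0$, set $K(\mathbf Q,R)=0$.

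**Theorem 2.** For all $\mathbf H$, $\mathbf G$, $\mathbf Q\succeq\mathbf 0$ and $R\ge0$, and all $\epsilon,\delta>0$ with $\epsilon+\delta<1$,
$$\mathcal C_{\rm fix}(\mathbf Q,R)=K(\mathbf Q,R).$$
The capacity is achieved by a single message from Bob to Alice.

*Proof.* Theorem 1 gives $\mathcal C_{\rm fix}\le\lambda R+L_\lambda(\mathbf Q)$ for every $\lambda>0$. If $\gamma_1=0$, let $\lambda\downarrow0$. Otherwise take $\lambda=\theta/(1-\theta)$ with $\theta$ from (14). By (8), the bound equals (15).

For achievability, let $\mathbf T$ have the same eigenvectors as $\mathbf H\boldsymbol\Sigma\mathbf H^H$. Give it the eigenvalue $\tau_i=1-\theta/\rho_i^2$ when $\rho_i^2>\theta$, and the eigenvalue zero otherwise. Set
$$V=\mathbf T^{\frac12}Y+(\mathbf I-\mathbf T)^{\frac12}N'', \tag{16}$$
where $N''\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ is independent of everything else. Then $I(V;Y|X)=-\log|\mathbf I-\mathbf T|=R$. The noises in (1) are independent, so $V-X-Z$ is a Markov chain, and
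$$I(V;X)-I(V;Z)=I(V;X|Z)=\log\big|\mathbf I+\mathbf T\mathbf H\boldsymbol\Sigma\mathbf H^H\big|. \tag{17}$$
When $\rho_i^2>\theta$ we have $1+\tau_i\gamma_i=(1-\theta)/(1-\rho_i^2)$. Hence (17) equals (15), and Proposition 1 completes the proof. ∎

For the average power constraint, define
$$k(P,R)=\max_{\mathbf Q\succeq\mathbf 0,\ \mathrm{Tr}(\mathbf Q)\le P}K(\mathbf Q,R).$$
Let $\bar k$ be its upper concave envelope on $[0,\infty)^2$. The envelope is finite, since $k(P,R)\le\log|\mathbf I+P\mathbf H^H\mathbf H|$.

**Theorem 3.** For all $P,R>0$ and all $\epsilon,\delta>0$ with $\epsilon+\delta<1$,
$$\mathcal C_{\rm avg}(P,R)=\bar k(P,R).$$
In particular, neither interaction nor adaptation of the covariance increases the capacity.

*Proof.* Time sharing between finitely many schemes of Theorem 2 achieves every rate below $\bar k(P,R)$.

For the converse, take a supporting plane of $\bar k$ at $(P,R)$:
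$$k(P',R')\le\bar k(P,R)+\mu(P'-P)+\lambda_0(R'-R)\quad\text{for all }P',R'\ge0 .$$
Since $k\ge0$, the slopes $\mu$ and $\lambda_0$ are nonnegative. Let $\lambda>\lambda_0$ and $\theta=\lambda/(1+\lambda)$. For any $\mathbf Q$, put $R'=\sum_i\log^+(\rho_i^2/\theta)$. By (8) and (15),
$$L_\lambda(\mathbf Q)=K(\mathbf Q,R')-\lambda R'\le\bar k(P,R)+\mu\big(\mathrm{Tr}(\mathbf Q)-P\big)-\lambda_0R .$$
Insert this bound in (9) and use (3). We obtain $\mathcal C_{\rm avg}\le\bar k(P,R)+(\lambda-\lambda_0)R$. Letting $\lambda\downarrow\lambda_0$ finishes the proof. ∎

## V. Remarks Regarding the Optimal Solution

The covariance problem in Theorem 3 is closely tied to the one in [6]. Let $\mathcal C_{sec}(\mathbf H,\mathbf G,P)$ be the secrecy capacity without discussion, namely
$$\max_{\mathbf Q\succeq\mathbf 0,\ \mathrm{Tr}(\mathbf Q)\le P}\ \log|\mathbf I+\mathbf Q\mathbf H^H\mathbf H|-\log|\mathbf I+\mathbf Q\mathbf G^H\mathbf G| .$$
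Call mode $i$ *active* if $\rho_i^2>\theta$.

**Corollary 1.** Let $\mathbf H_{\mathbf T}$ be the matrix obtained by stacking $\mathbf G$ and $\mathbf T^{1/2}\mathbf H$. Then
$$k(P,R)=\max\big\{\mathcal C_{sec}(\mathbf H_{\mathbf T},\mathbf G,P):\ \mathbf 0\preceq\mathbf T\prec\mathbf I,\ -\log|\mathbf I-\mathbf T|\le R\big\}. \tag{18}$$
If $\mathbf H\neq\mathbf 0$ and $P,R>0$, the rank of any covariance $\mathbf Q^*$ attaining $k(P,R)$ equals its number of active modes.

*Proof.* For any $\mathbf T$ in (18), the rate (17) equals
$$\log|\mathbf I+\mathbf Q\mathbf H_{\mathbf T}^H\mathbf H_{\mathbf T}|-\log|\mathbf I+\mathbf Q\mathbf G^H\mathbf G|.$$
This rate is achievable by Proposition 1, so Theorem 2 bounds it by $K(\mathbf Q,R)$. Equality holds for the matrix $\mathbf T$ in (16). Maximizing over $\mathbf Q$ gives (18).

Let $\mathbf Q^*$ have $m$ active modes, and let $\mathbf T^*$ be its matrix in (16). Then $\mathbf Q^*$ is optimal for the wiretap channel $(\mathbf H_{\mathbf T^*},\mathbf G)$. The two Gram matrices of this channel differ by $\mathbf H^H\mathbf T^*\mathbf H$, which has rank at most $m$. By [6, Theorem 1], the rank of an optimal covariance is at most the number of positive eigenvalues of this difference. Thus $\mathrm{rank}(\mathbf Q^*)\le m$. Conversely, $m\le\mathrm{rank}(\boldsymbol\Sigma)=\mathrm{rank}(\mathbf Q^*)$. ∎

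The wiretap channels in (18) are degraded for every $\mathbf H$ and $\mathbf G$. When $\mathbf Q^*$ has full rank, the formula of [6, Theorem 2] expresses it in terms of $\mathbf T^*$.

**Remark 2.** The slope of $K(\mathbf Q,R)$ in $R$ is $\theta/(1-\theta)$. At $R=0$ it equals $\gamma_1$. As $R\to\infty$, the capacity tends to $\sum_i\log(1+\gamma_i)=I(X;Y|Z)$. Thus the two known extremes are recovered. The capacity is positive whenever $R>0$ and $\mathbf H\mathbf Q\ne\mathbf 0$, however strong Eve is.

**Remark 3.** The proof of Theorem 1 uses only the representation in Lemma 3. It therefore bounds the key capacity of any jointly Gaussian source $(X,Y,Z)$ in terms of the canonical correlations of $X$ and $Y$ given $Z$. The bound is tight when $Z-X-Y$ or $X-Y-Z$ is a Markov chain, by the choice (16) at the appropriate terminal. In particular, it is tight for every Gaussian pair with no eavesdropper.

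**Remark 4.** Let $\mathbf G=\mathbf 0$ and $\mathbf Q_t=\mathbf Q$. Averaging Lemma 2 over the transcript of any protocol, and optimizing over $\lambda$, gives
$$I(X^n;Y^n)-I(X^n;Y^n|F)\le nK\Big(\mathbf Q,\ \frac{I(F;X^n|Y^n)+I(F;Y^n|X^n)}n\Big).$$
This is the sharp nonlinear form of the Gaussian symmetric strong data processing inequality of [15], [17], which is its tangent at zero.

## VI. Numerical Results

Consider $\mathbf Q=\mathbf I$ and
$$\mathbf H=\begin{bmatrix}1&3/4\\1/2&3/2\end{bmatrix},\qquad\mathbf G=\begin{bmatrix}\sqrt3&0\\0&\sqrt8\end{bmatrix}.$$
Here $\mathbf H^H\mathbf H\prec\mathbf G^H\mathbf G$, so the secrecy capacity without discussion is zero at every power. We have $\gamma_1=9/16$ and $\gamma_2=1/16$. The second mode becomes active at $R\approx2.61$ bits. The table compares the capacity with the upper bound $\min\{\gamma_1R,\ I(X;Y|Z)\}$ given by its two extremes. All entries are in bits per slot.

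| $R$ | 0.5 | 1 | 2 | 4 | 8 | $\infty$ |
|---|---|---|---|---|---|---|
| Key capacity (15) | 0.220 | 0.358 | 0.508 | 0.624 | 0.705 | 0.731 |
| Bound from the extremes | 0.281 | 0.563 | 0.731 | 0.731 | 0.731 | 0.731 |

The envelope in Theorem 3 cannot be dropped. For scalar channels with $\mathbf H=\mathbf G=1$,
$$k(P,R)=\log\Big(1+(1-e^{-R})\frac P{1+P}\Big).$$
With $P=0.1$ and $R=0.1$ nat, probing in every slot gives $0.0086$ nat per slot. Probing in one slot out of ten gives $k(1,1)/10\approx0.0275$ nat per slot.

## VII. Conclusion

For Gaussian probing of any MIMO wiretap channel, we determined the key capacity under a limit on the total rate of interactive public discussion. The capacity is given by water-filling on the conditional canonical correlations, and one message from the receiver achieves it. Under an average power constraint, it is the concave envelope of a maximum of secrecy capacities of degraded channels. Three extensions are not resolved here: coded channel inputs, separate rate limits for the two directions, and general correlation between the noises at the receiver and the eavesdropper.

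## Appendix A: Proof of Lemma 1

The proof uses the transport and rotation argument that Rioul [21] gave for the entropy power inequality. The additional step is inequality (21), which replaces additivity of the noise.

**Regularization.** We may assume that $\alpha$ and $\beta$ are continuous and bounded below by a positive constant. Indeed, general $\alpha,\beta$ are almost everywhere limits of such functions with values in $(0,1]$. The ratios of the joint and marginal densities to their Gaussian counterparts then converge boundedly. Hence the relative entropies and second moments converge, and so do all the entropies in (5).

**Transport.** Let $S_1,S_2$ be independent standard normal variables. Write
$$A=f(S_1),\qquad B=g(A,S_2),$$
where $f$ is the increasing map taking $\phi$ to $p(a)$, and $g(a,\cdot)$ is the increasing map taking $\phi$ to $p(b|a)$. Both maps are continuously differentiable. Let $g_1,g_2$ be the partial derivatives of $g$. Since
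$$f'(s)=\frac{\phi(s)}{p(f(s))},\qquad g_2(a,s)=\frac{\phi(s)}{p(g(a,s)|a)},$$
we have
$$E\log f'(S_1)=h(A)-h_0,\qquad E\log g_2(A,S_2)=h(B|A)-h_0. \tag{19}$$
Both logarithms are integrable.

**The derivative $g_1$.** As a function of $b$, the density $p(b|a)$ is proportional to $\beta(b)\exp\{\kappa ab-b^2/(2(1-\rho^2))\}$. With $m(a)=E[B|A=a]$, it follows that
$$\partial_a\,p(b|a)=\kappa\,(b-m(a))\,p(b|a).$$
Differentiate the identity $\Phi(s)=\int_{-\infty}^{g(a,s)}p(b|a)\,db$ with respect to $a$. For a standard normal variable $S$, this gives
$$p(g(a,s)|a)\,g_1(a,s)=\kappa\int_{g(a,s)}^\infty(b-m(a))\,p(b|a)\,db=\kappa\,\mathrm{Cov}\big(g(a,S),\mathbf 1\{S>s\}\big).$$
By Hoeffding's covariance identity, the covariance equals $\int\nu(s,s')\,g_2(a,s')\,ds'$, where
$$\nu(s,s')=\mathrm{Cov}\big(\mathbf 1\{S>s\},\mathbf 1\{S>s'\}\big)=\Phi(\min(s,s'))-\Phi(s)\Phi(s').$$
The kernel $\nu$ is positive and symmetric, and
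$$\int\nu(s,s')\,ds'=\mathrm{Cov}(S,\mathbf 1\{S>s\})=\phi(s).$$
It is therefore a joint probability density with two standard normal marginals.

Let $(S_2,S_3)$ have density $\nu$ and be independent of $S_1$. We have shown that
$$g_1(A,S_2)=\kappa\,g_2(A,S_2)\,E\big[g_2(A,S_3)\mid A,S_2\big]>0. \tag{20}$$
The pair $(A,S_3)$ has the same law as $(A,S_2)$. Jensen's inequality and (19) thus give
$$E\log g_1(A,S_2)\ge\log\kappa+2\big(h(B|A)-h_0\big). \tag{21}$$
They also show that the negative part of $\log g_1(A,S_2)$ is integrable.

**Rotation.** Write
$$S_1=\sqrt t\,T_1-\sqrt{1-t}\,T_2,\qquad S_2=\sqrt{1-t}\,T_1+\sqrt t\,T_2,$$
so that $T_1,T_2$ are independent standard normal variables. For fixed $T_2$, the variable $B$ is a strictly increasing function of $T_1$. By the weighted arithmetic–geometric mean inequality, its derivative satisfies
$$\Delta=\sqrt t\,f'g_1+\sqrt{1-t}\,g_2\ \ge\ e^{h_2(t)/2}\,(f'g_1)^t\,g_2^{\,1-t}. \tag{22}$$
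Let $p_B$ be the density of $B$. A change of variables for each value of $T_2$ gives
$$E\big[p_B(B)\,\Delta/\phi(T_1)\big]\le1.$$
Jensen's inequality then yields $h(B)\ge h_0+E\log\Delta$. Substituting (19), (21) and (22), we obtain
$$h(B)\ge h(B|A)+t\big[h(A)+h(B|A)-2h_0+\log\kappa\big]+\tfrac12h_2(t).$$
Finally, $h(B)-h(B|A)=I(A;B)$ and $h(A)=h(A|B)+I(A;B)$. This gives (5). ∎
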